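\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Hash Table With Almost No Randomness,\\ and Why It Cannot Have Less}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dictionaries were recently shown to need randomness in order to run in constant time and linear space. We determine how much of it they need. For $n$ keys of $(1+\Theta(1))\log n$ bits, constant expected amortized time is possible if and only if the dictionary is given at least
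\[\log\log n-\log\log\log n-O(1)\]
random bits for its entire lifetime. The previous lower bound was $\log\log\log n-O(1)$ bits.

Our lower bound holds in the cell-probe model, against an oblivious adversary, and even if queries may err. It shows that a dictionary that is $x$ bits short of the threshold spends $\Omega(x)$ time per operation. With $0.99\log\log n$ random bits, for example, the time is still $\Omega(\log\log n)$, which nearly matches what is possible with no randomness at all.

The matching upper bound uses a fixed, non-explicit table of $o(n)$ words. A fully explicit version uses $O((\log\log n)^2)$ random bits.
\end{abstract}

\section{Introduction}

A \defn{dictionary} maintains a set of at most $n$ keys under insertions, deletions, and membership queries. In this introduction, keys have $c\log n$ bits for a constant $c>1$, a key fits in a machine word of $w=\Theta(\log n)$ bits, and dictionaries occupy $O(n)$ words.

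Hash tables solve this problem in constant expected time, and we now know that no deterministic data structure can do the same \cite{YZ}. Randomness is therefore a resource that dictionaries consume, just as they consume time and space. This paper asks how many random bits a constant-time dictionary needs, and answers the question up to an additive constant.

\paragraph{Past work on saving random bits.}
Universal hashing \cite{CW} gives constant expected time from $O(\log n)$ random bits. Dietzfelbinger, Gil, Matias, and Pippenger \cite{DGMP} showed that $O(\log n)$ bits even give constant time with high probability, and Kuszmaul \cite{Kus} obtained that guarantee for succinct dictionaries with $\tilde O(\log n)$ bits. For static problems, Pagh \cite{Pagh} showed that hash families with much shorter seeds can replace universal ones. \"Ostlin and Pagh \cite{OP} used expanders to build a dictionary in which only the queries are randomized, at the price of superlinear space and slower updates.

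Kuszmaul also observed that a dictionary with $r$ random bits and failure probability below $2^{-r}$ can be made deterministic. Together with \cite{YZ}, this shows that high-probability guarantees need $\Omega(\log n)$ bits. The argument finds only one bad seed, however, so it says little about expected time.

\paragraph{Past work on lower bounds.}
Sundar \cite{Sundar} proved an $\Omega(\log\log n)$ time bound for a restricted class of deterministic hashing schemes. The first bound for arbitrary deterministic dictionaries, $\Omega(\log\log\log n)$, is due to Yingchareonthawornchai and Zuzic \cite{YZ}. Hu, Kuszmaul, Kuszmaul, and Liang \cite{HKKL} raised it to $\Omega(\log\log n)$, and gave a deterministic dictionary with time $(\log\log n)^{1+o(1)}$.

A dictionary with $r$ random bits can be derandomized by running it on all $2^r$ seeds. The bound of \cite{HKKL} thus implies that constant time requires $r\ge\log\log\log n-O(1)$. Since their bound is nearly tight, this reduction cannot give much more.

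\paragraph{This paper: a sharp threshold.}
We show that the true requirement is exponentially larger. Let
\[r^*=\log\log n-\log\log\log n.\]

\begin{theorem}\label{thm:main}
Consider dictionaries that use a total of $r$ random bits.
\begin{enumerate}
\item[(a)] If $r\ge r^*-O(1)$, then constant expected amortized time is achievable on a word RAM, given a fixed table of $o(n)$ words that depends only on $n$ and $r$.
\item[(b)] If $r<r^*$, then the expected amortized time is $\Omega(r^*-r)$ in the cell-probe model. This holds even if there are no deletions and each query may err with probability $1/3$.
\end{enumerate}
\end{theorem}

Equivalently, constant time requires and is achievable with $\Theta(\log n/\log\log n)$ different seeds. The transition is abrupt. With $0.99\log\log n$ random bits, the optimal time is $(\log\log n)^{1+o(1)}$, just as it is with none. With $\log\log n$ random bits, it is $O(1)$.

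Part (b) is the main contribution. Its proof is self-contained, and the case $r=0$ recovers the $\Omega(\log\log n)$ bound of \cite{HKKL}.

\paragraph{Other key lengths.}
In the cell-probe model, both bounds extend to every word length $w$ and universe size $u\le2^w$. For a dictionary with $K$ seeds, define
\begin{equation}\label{eq:Lambda}
\Lambda=\min\Big\{\log_w n,\ \frac{\log_w(u/n)}{K}\Big\}.
\end{equation}
We prove that the optimal time lies between $\Omega(\log\Lambda)$ and $O(1+\Lambda)$. So constant time is possible exactly when $\Lambda=O(1)$. For $K=1$, this is the classification obtained in \cite{YZ}.

\paragraph{Attacking every seed at once.}
A dictionary with $K$ seeds is a collection of $K$ deterministic dictionaries, and we need one input that defeats them together. An adversary creates collisions by confining its keys to a small part of the universe, and it has $\log(u/n)$ bits of entropy to spend in this way. We must show that each seed costs only $O(\log w)$ of these bits, and that the attacks on different seeds do not interfere. An attack that succeeds on only a small fraction of the keys, as in the induction of \cite{YZ}, is not enough, because the fractions could multiply across seeds.

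Our adversary follows a schedule that is the same for all seeds, and it succeeds on nearly all keys. It rests on two ideas. The first is a way to discover every hash function that a data structure has used to store a batch of keys, including functions that no query is using yet. We show that the \emph{addresses} of the written cells can account for only a bounded number of essentially different functions. The second is a law governing how heavily a memory cell is shared as the adversary narrows its distribution. Among three suitably arranged attacks, a typical probe is useless in at least one: its cell is either too rarely probed to have been written, or too widely shared to be informative.

The surrounding framework is inherited from earlier work. Geometrically shrinking batches go back to Fredman and Saks \cite{FS}. Eliminating probes by publishing popular cells appears in \cite{Sundar,PT06,YZ}, and the $\Omega(\log\log n)$ proof in \cite[Appendix B]{HKKL} is also a probe elimination with three recursive calls and a common final memory.

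\paragraph{Outline.}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:resample} develops a sampling tool, Section~\ref{sec:adv} uses it to construct the adversary, and Section~\ref{sec:analysis} completes the lower bound. Appendix~\ref{app} makes the upper bound explicit using $O((\log\log n)^2)$ random bits.

\section{Preliminaries and Conventions}\label{sec:prelim}

Logarithms are to base $2$ unless a base is shown. Keys come from $U=[u]$, where $4\le n\le u\le2^w$.

\paragraph{Seeds and running time.}
A dictionary with $K$ \defn{seeds} is a probability distribution over $K$ deterministic data structures, which we call its \defn{copies}. The seed is drawn once and never changes. A dictionary that uses $r$ random bits may as well draw them at the start, so it has at most $2^r$ seeds.

Operation sequences start from the empty set and are chosen independently of the seed. For $t\ge1$, a dictionary has \defn{time} $t$ if, for all $T\ge n$, every sequence of at most $T$ operations has expected total cost at most $tT$. It has \defn{error} $1/3$ if each query in each sequence is answered correctly with probability at least $2/3$. The dictionaries that we construct never err.

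\paragraph{The cell-probe model.}
Memory consists of $w$-bit cells, and the cost of an operation is the number of reads and writes that it makes. Each action of an operation may depend arbitrarily on the seed, on the operation, and on what the operation has read so far. The initial memory may depend on the seed.

\paragraph{Standard tools.}
A \defn{fusion tree} \cite{PT14} is a deterministic dictionary that stores $b$ keys, with associated pointers, in $O(b)$ words and takes time $O(1+\log_w b)$ per operation.

McDiarmid's inequality \cite{McD} says that if $F$ is a function of $k$ independent variables, and changing one variable changes $F$ by at most $\gamma$, then $\Pr[F\ge\E F+\eta]\le\exp(-2\eta^2/(k\gamma^2))$. We also use the Chernoff bound $\Pr[Z\ge x]\le(e\,\E Z/x)^x$ for a binomial variable $Z$.

\section{A Warmup Data Structure: The Cached Trie}\label{sec:upper}

With very few seeds, an adversary can overload a constant fraction of the hash functions, and it can repeatedly query a key that is unlucky under all of them. The \defn{cached trie} is designed to slow down gradually in both situations.

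\paragraph{Reducing to a small alphabet.}
It suffices to support one operation, an \defn{access} to a key $x$, which returns a pointer to the record of $x$ and creates that record if there is none. The record says whether $x$ is present. After every $n$ operations we rebuild the structure by accessing the present keys, in the order in which their records were created. Thus each instance of the structure serves at most $2n$ accesses.

As in \cite{Kus}, we begin with a radix trie of constant depth. Write a key as one character from $[n]$, followed by $O(1)$ characters from an alphabet $[v]$. The root is an array. Every other internal node supports accesses to characters in $[v]$, and it works in \defn{stages} $N=2,4,8,\ldots$. Stage $N$ starts with $N$ empty buckets and a hash function $h:[v]\to[N]$. It first moves over the at most $N/2$ characters of the previous stage, using one access each, and it ends after $N$ accesses in total.

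The sum of $N$ over all stages of all nodes is $O(n)$. The multiset of accesses in each stage is independent of the seed, so all stages can share one seed.

\paragraph{Choosing the hash functions.}
A family of functions $h_s:[v]\to[N]$ has \defn{log-load} $\lambda$ if every nonempty $X\subseteq[v]$ with $|X|\le N$ satisfies
\[\E_{s}\,\E_{x\in X}\log\big|X\cap h_s^{-1}(h_s(x))\big|\le\lambda,\]
where $s$ and $x$ are uniform. This is a logarithmic analogue of Pagh's dispersing property \cite{Pagh}.

\begin{lemma}\label{lem:family}
For all $v,N,K$, there is a family of $K$ functions with log-load $5+(\log v)/K$.
\end{lemma}
\begin{proof}
Choose the functions independently at random. Fix $X$ of size $b\le N$, and let $Z_s=\prod_{x\in X}|X\cap h_s^{-1}(h_s(x))|$. Summing over the possible bucket sizes gives
\[\E Z_s=\sum_{b_1+\dots+b_N=b}\frac{b!}{N^b}\prod_i\frac{b_i^{b_i}}{b_i!}\le\binom{N+b-1}{b}\frac{b!\,e^b}{N^b}\le(2e)^b.\]
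By Markov's inequality, $\prod_sZ_s\le(2e)^{bK}(4v)^b$ except with probability $(4v)^{-b}$. There are at most $v^b$ sets of size $b$, and $\sum_{b\ge1}4^{-b}<1$, so some family satisfies this for every $X$. Take logarithms and divide by $bK$.
\end{proof}

\paragraph{Implementing a bucket.}
Each bucket stores all of its characters in a fusion tree. In front of this tree are caches $C_0,C_1,\ldots$ of doubly exponentially growing sizes, in the manner of Iacono's working-set structure \cite{Iacono}. Cache $C_j$ is a fusion tree of capacity $w^{2^j}$, and is created when the bucket first holds $w^{2^j}$ characters. The caches therefore increase the space by only a constant factor.

An access searches the caches in order until it finds its character, and uses the main tree if all of them miss. It then inserts the character into each cache that missed, first emptying that cache if it is full.

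\begin{lemma}\label{lem:bucket}
If a bucket receives $F$ accesses, of which $f_x$ are to character $x$, then its total time is $O\big(\sum_xf_x(1+\log_w(F/f_x))\big)$.
\end{lemma}
\begin{proof}
An access costs $O(1)$, plus $O(2^j)$ for each cache $C_j$ that misses. Emptying a cache is charged to the insertions that filled it. Cache $C_j$ is emptied at most $F/w^{2^j}$ times and exists only if $w^{2^j}\le F$, so $x$ misses it at most $\min(f_x,2F/w^{2^j})$ times.

Let $y=\log_w(F/f_x)$. The caches with $2^j\le2y$ contribute $O(yf_x)$ to the cost of $x$. Each remaining cache contributes $O(2^jf_xw^{-2^{j-1}})$, and these terms sum to $O(f_x)$.
\end{proof}

\paragraph{Analyzing a stage.}
Let $Y$ be the character of a uniformly random access in stage $N$, and let $\Ent$ denote Shannon entropy. By Lemma~\ref{lem:bucket}, the stage takes time $O(N+N\,\Ent(Y\mid h_s(Y))/\log w)$.

Partition the accessed characters into $O(w)$ classes according to $\lfloor\log f_x\rfloor$, and let $X_Y$ be the class of $Y$. Given $h_s(Y)$, we can describe $Y$ by naming its class and then its position among the members of that class in its bucket. Hence
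\[\Ent(Y\mid h_s(Y))\le O(\log w)+\E_Y\log\big|X_Y\cap h_s^{-1}(h_s(Y))\big|.\]
Within a class, the distribution of $Y$ is at most twice the uniform distribution. So for a family of log-load $\lambda$, the last term averages to at most $2\lambda$ over the seeds. We have proved the following.

\begin{proposition}\label{prop:trie}
Given families of log-load $\lambda$ that can be evaluated in constant time, the cached trie uses $O(n)$ words and has time $O(1+\lambda/\log w)$.
\end{proposition}

On a word RAM with $u=\poly(n)$, take $v=\Theta(\sqrt n)$ and $K=2^r$, where we may assume $r\le\lceil r^*\rceil$. Tabulating the families of Lemma~\ref{lem:family} for every stage size takes $O(\sqrt n\log^2n)$ words, and the time is $O(1+2^{r^*-r})$. This proves Theorem~\ref{thm:main}(a).

In the cell-probe model no table is needed, and we take $v=\lceil u/n\rceil$. Using a single fusion tree instead whenever that is faster, we obtain the general bound.

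\begin{theorem}\label{thm:upper}
For all $n,u,w,K$, there is a cell-probe dictionary with $K$ seeds, $O(n)$ cells, and time $O(1+\Lambda)$.
\end{theorem}

\section{Resampling a Distribution of Keys}\label{sec:resample}

We now turn to the lower bound. The adversary draws its keys from a distribution on $U$ that it narrows over time, and this section describes how it is narrowed. From here on, $[S]$ is the set of memory cells, and
\[\beta=w^{30},\qquad\eta=w^{-10}.\]

\paragraph{Contention.}
Let $\nu$ be a distribution on $U$, and let $g,\phi:U\to[S]$. The \defn{contention} of a cell $c$ for $g$ is $\nu(g^{-1}(c))$. For a key $y$ in the support of $\nu$, write
\[\nu[g](y)=\Pr_{y'\sim\nu}[g(y')=g(y)],\qquad\nu[g|\phi](y)=\Pr_{y'\sim\nu}[g(y')=g(y)\mid\phi(y')=\phi(y)].\]
Supports will only shrink, so values outside the current support never matter. Our first observation is that a typical key cannot see its contention drop by much.

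\begin{lemma}\label{lem:drop}
Suppose that the support of $\nu'$ is contained in that of $\nu$. For $y\sim\nu'$, each of the events $\nu'[g](y)<\nu[g](y)/\beta$ and $\nu'[g|\phi](y)<\nu[g|\phi](y)/\beta$ has probability at most $1/\beta$.
\end{lemma}
\begin{proof}
The first probability is a sum, over some cells $c$, of terms $\nu'(g^{-1}(c))<\nu(g^{-1}(c))/\beta$. For the second, condition both distributions on a value of $\phi$ and apply the first.
\end{proof}

\paragraph{Steps.}
A \defn{step} with \defn{label} $\phi$ and \defn{width} $k$ draws independent \defn{samples} $c_1,\ldots,c_k$, each distributed as $\phi(y)$ for $y\sim\nu$. It then replaces $\nu$ by
\[\nu'=\frac1k\sum_{i=1}^k\nu(\,\cdot\mid\phi=c_i).\]
Whatever the samples are, $\nu'[\phi](y)$ is the fraction of them that equal $\phi(y)$, and every $y$ in the support of $\nu'$ satisfies
\begin{equation}\label{eq:step}
\frac{\nu'(y)}{\nu(y)}=\frac{\nu'[\phi](y)}{\nu[\phi](y)}\qquad\text{and}\qquad\nu'[g](y)\ge\frac{\nu[g|\phi](y)}{k}.
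\end{equation}
So a step creates contention for $g$ whenever $\phi$ nearly determines $g$. We will need that this is essentially the only way in which contention is created.

A \defn{check} is either a function $f:U\to[0,1]$, or a pair of functions $g:U\to[S]$ and $\theta:U\to(0,\infty)$. The step \defn{passes} the check if, respectively,
\begin{align}
|\E_{\nu'}f-\E_\nu f|&\le\eta,\label{eq:check1}\\
\E_{\nu'}\min\Big(1,\frac{\nu'[g]}{\theta}\Big)&\le\E_{\nu}\min\Big(1,\frac{\nu[g]+\nu[g|\phi]/k}{\theta}\Big)+\eta.\label{eq:check2}
\end{align}

\begin{lemma}\label{lem:check}
A step of width $k$ fails any fixed check with probability at most $2e^{-\eta^2k/2}$.
\end{lemma}
\begin{proof}
The quantity $\E_{\nu'}f$ is an average of $k$ independent variables in $[0,1]$ with mean $\E_\nu f$. McDiarmid's inequality therefore gives \eqref{eq:check1}.

For \eqref{eq:check2}, we first bound the expectation of the left side. By symmetry, we may draw $y$ from $\nu(\cdot\mid\phi=c_1)$. Then $y$ has distribution $\nu$ and is independent of $c_2,\ldots,c_k$. The first sample contributes $\nu[g|\phi](y)/k$ to $\nu'[g](y)$, and each other sample contributes $\nu[g](y)/k$ in expectation. By concavity, the expected left side is at most the first term on the right.

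For concentration, define $F(\lambda)=\sum_y\lambda(y)\min\big(1,\lambda(g^{-1}(g(y)))/\theta(y)\big)$ for any nonnegative measure $\lambda$. Adding a measure of total mass $1/k$ to $\lambda$ increases $F$ by between $0$ and $2/k$. Indeed, the new mass contributes at most $1/k$. And if the mass of $g^{-1}(c)$ grows from $a>0$ to $a+b$, then the old contribution of $g^{-1}(c)$, which is at most $a$, grows by a factor of at most $1+b/a$, and hence by at most $b$. Thus changing one sample changes $F(\nu')$ by at most $2/k$, and McDiarmid's inequality applies.
\end{proof}

\section{The Adversary}\label{sec:adv}

Fix a dictionary with $K$ seeds, $S=nw$ cells, error $1/3$, and time $t$, where $t$ is a positive integer. Set
\begin{gather*}
d=400t,\qquad\epsilon=\frac1{100d},\qquad D=5d,\qquad B=3^D,\qquad A=400tB^2,\\
z_i=12\cdot4^i-7,\qquad z=z_D,\qquad R=\frac{2((z+2)A+1)}{\epsilon}.
\end{gather*}
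We will derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
\Lambda\ge100(z+4)\,4^DR,
\end{equation}
whose right side is $2^{O(t)}$. Since $K\Lambda\le w$, the assumption implies that $w$ exceeds $2^d$, $4^DKR$, and all the parameters above. In particular $w>2^{400}$, which we use freely to absorb constants.

The adversary simulates all $K$ copies on the sequence that it produces, and it tosses coins of its own. It never sees the actual seed.

\paragraph{Probe functions and patches.}
Say that a copy \defn{accepts} $y$ if the query to $y$ answers ``present'' within $d$ probes. A query can remember its own writes, so acceptance is decided by a read-only decision tree. We pad the tree to depth exactly $d$, and define it arbitrarily on memory contents that never arise. For a given copy, any memory $M$ then has \defn{probe functions} $g_1,\ldots,g_d:U\to[S]$, where $g_i(y)$ is the $i$-th cell that the tree of $y$ reads in $M$.

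A \defn{patch} is a set of cells together with new contents for them. For $p\ge1$, the number of patches with at most $p$ cells is at most $(S2^w+1)^p\le e^{3wp}$.

\paragraph{Focusing on a batch.}
A \defn{batch} is a sequence $X=(x_1,\ldots,x_m)$ of keys drawn independently from a distribution $\mu$. The adversary inserts them, skipping keys that are already present. At a later time it may \defn{focus} on $X$. A focus changes the adversary's distribution and performs no operations.

Let $M_s$ be the memory of copy $s$ just before $X$ was drawn, and let $W_s$ be the set of cells that the copy has written since then. Let $\mathcal G_s$ consist of the probe functions, for copy $s$, of all memories obtained by patching at most $m/\beta$ cells of $M_s$.

The focus starts from $\nu=\mu$. Call a cell \defn{cold} for $g$ if its contention for $g$ under the current $\nu$ is less than $1/(\beta^2m)$. Call $(s,g)$ a \defn{witness} if $|W_s|\le Am$, $g\in\mathcal G_s$, and there are at least $\epsilon m$ indices $i$ for which $g(x_i)$ lies in $W_s$ and is cold for $g$. One should think of $g$ as a hash function that copy $s$ has used to store the batch.

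While a witness $(s,g)$ exists, and for at most $KR$ iterations, the adversary picks one and performs a \defn{planted step} with label $g$ and width $k=\beta m$. This is a step in which $m$ of the samples are set to $g(x_1),\ldots,g(x_m)$, at positions given by a uniformly random injection $[m]\to[k]$. The other samples are drawn as usual.

\paragraph{The schedule.}
A \defn{call} $I$ is a list of instructions. It has a height $i$, a \defn{top} $H_I$ that is a power of $\beta$, and a \defn{bottom} $L_I=H_I\beta^{-z_i}$.
\begin{itemize}
\item A call of height $0$ is one batch, of size $H_I/\beta^3=\beta^2L_I$, followed by its focus.
\item A call of height $i\ge1$ consists of a call $I_1$, a call $I_2$, a \defn{squeeze}, and a call $I_3$, in that order. The three subcalls have height $i-1$ and tops
\[H_{I_1}=H_I/\beta^4,\qquad H_{I_2}=L_{I_1}/\beta^4,\qquad H_{I_3}=L_{I_2}/\beta^4.\]
For each step made during $I_2$, the squeeze performs an ordinary step with the same label and with width
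\begin{equation}\label{eq:squeeze}
\beta^2L_I=L_{I_3}\,\beta^{-z_{i-1}-7}.
\end{equation}
The equality holds because $z_i=4z_{i-1}+21$.
\end{itemize}
The \defn{schedule} is the call of height $D$ whose top is the largest power of $\beta$ not exceeding $n$. It contains $B$ batches, whose sizes $m_1,\ldots,m_B$ are powers of $\beta$ with $m_{\ell+1}\le m_\ell/\beta^2$. Every step inside a call $I$ has width at least $\beta^2L_I$. All bottoms, widths, and batch sizes are at least $n\beta^{-z-1}$, which by \eqref{eq:assume} is at least $\sqrt n\ge w^{\Lambda/2}$.

\paragraph{Running the schedule.}
To defeat amortization, the adversary repeats the later parts of the schedule many times. Put $m_{B+1}=1/B$. The adversary starts from the uniform distribution on $U$ and follows the schedule. On reaching batch $\ell$, it draws $X_\ell$ from its current distribution $\mu$ and inserts it. It then repeats the following $m_\ell/m_{\ell+1}$ times: starting afresh from $\mu$, focus on $X_\ell$, and run the rest of the schedule. On reaching the end of the schedule, it picks $\ell\in[B]$ uniformly and queries a uniformly random entry of the current batch $X_\ell$.

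The whole process is run $m_0/m_1$ times, where $m_0$ is the largest multiple of $m_1$ not exceeding $n/(2B)$. The memories of the copies are never reset. There are $Bm_0\ge n/4$ queries, and at most $2Bm_0\le n$ operations in total.

A \defn{branch} is a choice of one iteration in each of these nested loops, so branches correspond to queries. Along a branch, each instruction of the schedule occurs once, and a squeeze refers to the steps on its own branch. A call of height $i$ makes at most $4^iKR$ steps, so a branch has at most $4^DKR\le w$ steps.

\paragraph{Planted steps behave like ordinary ones.}
The analysis will require the steps to pass certain checks. We specify them where they are used; here only their number and their dependencies matter.
\begin{itemize}
\item A step of width $k$ has at most $e^{k/\beta}$ checks. They are computed from its label, the labels and samples of earlier steps on the branch, and the memories at the beginnings of the calls that contain it.
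\item A focus on a batch of size $m$ has at most $e^{4wm/\beta}$ \defn{tests} $f:U\to[0,1]$. They are computed from the memories $M_s$ and the distribution $\nu$ with which the focus ends.
\end{itemize}
Call a branch \defn{regular} if every step on it passes its checks, every focus on it ends with no witness remaining, and every test satisfies $\frac1m\sum_if(x_i)\le\E_\nu f+\eta$.

\begin{lemma}\label{lem:regular}
Each branch is regular with probability at least $0.99$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:check}, an ordinary step of width $k$ fails some check with probability at most $2e^{k/\beta-\eta^2k/2}\le e^{-\eta^2k/4}$. This handles the squeezes.

Now consider a focus, and condition on everything that happened before its batch $X$ was drawn. We compare the planted process with an unplanted one, a device familiar from random constraint satisfaction \cite{AC}. For a fixed sequence $\Gamma$ of $j\le KR$ pairs $(s,g)$ with $g\in\mathcal G_s$, define the \defn{ideal experiment} as follows. Start from $\mu$, perform \emph{ordinary} steps of width $k=\beta m$ with the labels in $\Gamma$, and only then draw $X$ independently from the resulting distribution. An outcome consists of the samples and $X$.

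Given $X$, a planted step with label $g$ that turns $\nu$ into $\nu'$ produces its particular samples $c_1,\ldots,c_k$ with probability
\[\frac{\#\{\text{injections }\pi:c_{\pi(i)}=g(x_i)\text{ for all }i\}}{k(k-1)\cdots(k-m+1)}\cdot\frac{\prod_{a=1}^k\nu(g^{-1}(c_a))}{\prod_{i=1}^m\nu[g](x_i)}.\]
The number of injections is at most $k^m\prod_i\nu'[g](x_i)$, and $k(k-1)\cdots(k-m+1)\ge k^me^{-2m/\beta}$. By \eqref{eq:step}, the probability is therefore at most
\[e^{2m/\beta}\prod_{a=1}^k\nu(g^{-1}(c_a))\prod_{i=1}^m\frac{\nu'(x_i)}{\nu(x_i)}.\]
Multiply these bounds over $j$ steps, and multiply by the probability $\prod_i\mu(x_i)$ of drawing $X$. The ratios telescope. So the probability that the real focus begins with witnesses $\Gamma$ and produces a given outcome is at most $e^{2jm/\beta}$ times the ideal probability of that outcome. This holds regardless of how the witnesses are chosen.

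There are at most $Kd\,e^{3wm/\beta}\le e^{4wm/\beta}$ pairs $(s,g)$, and hence at most $e^{5w^2m/\beta}$ sequences $\Gamma$. It follows that if each $\Gamma$ has a bad event of ideal probability at most $p$, then some prefix of the real focus is bad with probability at most $p\,e^{w^3m/\beta}$. We use three bad events, each of ideal probability at most $e^{-\eta^2m}$.

The first is that the last step fails a check. We bounded this probability above.

The second is that $X$ violates a test. In the ideal experiment $X$ is drawn after the tests are determined, so this has probability at most $e^{4wm/\beta-2\eta^2m}$.

The third is that, for some seed $s$ occurring at least $R$ times in $\Gamma$ and some set $W$ of at most $Am$ cells, every step belonging to $s$ has at least $\epsilon m$ samples that lie in $W$ and were cold for its label before the step. For fixed $W$, a sample has this property with probability at most $A/\beta^2$. Given the earlier steps, a step therefore has $\epsilon m$ such samples with probability at most $(eA/(\epsilon\beta))^{\epsilon m}\le\beta^{-\epsilon m/2}$. The number of sets $W$ is at most $(eS/(Am))^{Am}\le\beta^{(z+2)Am}$. So the third event has probability at most
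\[K\beta^{(z+2)Am-\epsilon mR/2}=K\beta^{-m}.\]

A real focus that uses one seed $s$ in $R$ witnesses causes the third event, with $W=W_s$, because of the planted samples. So if no bad event occurs, then the focus makes fewer than $KR$ steps, and it ends because no witness remains.

Thus a focus violates regularity with probability at most $3e^{-\eta^2m+w^3m/\beta}\le e^{-\eta^2m/2}$. A branch has at most $w$ steps and at most $w$ focuses, and all widths and batch sizes are at least $w^{\Lambda/2}$. A union bound completes the proof.
\end{proof}

\section{The Lower Bound}\label{sec:analysis}

We will show that, for most batches on a regular branch, a copy cannot tell the keys of the batch from fresh keys.

Fix a regular branch. Write $\nu_I$ for the distribution at the end of call $I$, and $\nu_\ell$ for the distribution after the focus on $X_\ell$. To \defn{carry} a function $f:U\to[0,1]$ from one point of the branch to a later one means to make it a check of every step in between. By \eqref{eq:check1}, its expectation then changes by at most $w\eta=w^{-9}$. To carry a set means to carry its indicator.

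Lemma~\ref{lem:spread} below uses at most $w^3$ checks per step. Lemmas~\ref{lem:three} and~\ref{lem:potential} use at most $w^3$ more for each choice of a call $I$ containing the step, a seed, and a patch with at most $L_I$ cells. We impose these for \emph{all} such choices. A step of width $k\ge\beta^2L_I$ then has at most $w^6e^{3wk/\beta^2}\le e^{k/\beta}$ checks, as Lemma~\ref{lem:regular} requires. This is what allows us to choose the patches in hindsight.

\subsection{How the Distribution Evolves}

\paragraph{The adversary does not run out of keys.}
The next lemma is where the precise number of seeds matters.

\begin{lemma}\label{lem:spread}
Each $\nu_\ell$ gives probability at most $0.02$ to every set of at most $n$ keys.
\end{lemma}
\begin{proof}
Consider a step from $\nu$ to $\nu'$ with label $\phi$ and width $k$. The set $\{\nu[\phi]<1/(\beta S)\}$ has $\nu$-probability at most $1/\beta$. Put $\theta=\beta(\nu[\phi]+1/k)$. By the check $(\phi,\theta)$, the set $\{\nu'[\phi]>\theta\}$ has $\nu'$-probability at most $1/\beta+\eta$. Outside these two sets, \eqref{eq:step} gives
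\[\nu'(y)/\nu(y)\le\beta+\beta^2S/k\le\beta^{z+4}.\]
Carry both sets forward to $\nu_\ell$. Their union over all preceding steps has $\nu_\ell$-probability at most $w^{-7}$. By \eqref{eq:assume} and \eqref{eq:Lambda}, every other key satisfies
\[\nu_\ell(y)\le\frac{\beta^{(z+4)4^DKR}}{u}\le\frac{w^{0.3K\Lambda}}{u}\le\frac{(u/n)^{0.3}}{u}\le\frac1{100n}.\qedhere\]
\end{proof}

\paragraph{Contention cannot track three calls.}
Fix a seed, and let $M_I$ be the memory of its copy at the beginning of call $I$. Say that a key $y$ is \defn{critical} for $g$ in a call $J$ if
\[\frac1{\beta H_J}\le\nu_J[g](y)\le\frac{\beta}{L_J}.\]
Below this range, the cell $g(y)$ is unlikely to have been written since $J$ began. Above it, the cell is one of few enough to fit in a patch.

\begin{lemma}\label{lem:three}
Let $I$ be a call of height $i\ge1$, and let $g$ be a probe function of a memory obtained by patching at most $L_I$ cells of $M_I$. Then $y\sim\nu_I$ is critical for $g$ in all three of $I_1,I_2,I_3$ with probability at most $w^{-7}$.
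\end{lemma}
\begin{proof}
Number the steps of $I_2$ as $j=1,2,\ldots$. Let step $j$ have label $\phi_j$ and width $k_j$, and let it turn $\mu_{j-1}$ into $\mu_j$, so that $\mu_0=\nu_{I_1}$. Let the corresponding step of the squeeze turn $\mu'_{j-1}$ into $\mu'_j$. Put $q_j=\mu_{j-1}[g|\phi_j]$ and $q'_j=\mu'_{j-1}[g|\phi_j]$. We claim that, except with probability $w^{-7}$, a key $y\sim\nu_I$ satisfies
\begin{align}
\nu_{I_2}[g](y)&\le\beta\Big(\nu_{I_1}[g](y)+\sum_jq_j(y)/k_j\Big),\label{eq:a}\\
q'_j(y)&\ge q_j(y)/\beta\qquad\text{for all }j,\label{eq:b}\\
\nu_I[g](y)&\ge\mu'_j[g](y)/\beta\qquad\text{for all }j.\label{eq:c}
\end{align}

For \eqref{eq:a}, define $\theta_j=\beta\big(\mu_0[g]+\sum_{l\le j}q_l/k_l\big)$ and $V_j=\E_{\mu_j}\min(1,\mu_j[g]/\theta_j)$. Then $V_0=1/\beta$. The function $\theta_j$ does not depend on the samples of step $j$, and it satisfies $\theta_j\ge\theta_{j-1}$ and $\theta_j\ge\beta q_j/k_j$. The check $(g,\theta_j)$ therefore gives $V_j\le V_{j-1}+1/\beta+\eta$. So the set of keys violating \eqref{eq:a} has $\nu_{I_2}$-probability at most $2w^{-9}$, and we carry it to $\nu_I$.

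For each $j$, Lemma~\ref{lem:drop} shows that the set violating \eqref{eq:b} has $\mu'_{j-1}$-probability at most $1/\beta$, and we carry it to $\nu_I$ as well. The same lemma shows directly that the set violating \eqref{eq:c} has $\nu_I$-probability at most $1/\beta$. The total is at most $3w^{-9}+w(2/\beta+w^{-9})\le w^{-7}$, as claimed.

Now suppose that $y$ satisfies \eqref{eq:a}--\eqref{eq:c} and is critical in both $I_1$ and $I_2$. Then
\[\nu_{I_1}[g](y)\le\frac1{\beta^3H_{I_2}}\qquad\text{and}\qquad\nu_{I_2}[g](y)\ge\frac1{\beta H_{I_2}}.\]
The sum in \eqref{eq:a} has at most $w\le\beta-1$ terms, so some $j$ has $q_j(y)/k_j\ge1/(\beta^3H_{I_2})$. Since $k_j\ge L_{I_2}$, this gives $q_j(y)\ge\beta^{-z_{i-1}-3}$. In other words, the contention rose during $I_2$ because some label nearly determines $g$.

The squeeze reuses that label with a much smaller width. By \eqref{eq:b}, \eqref{eq:step}, and \eqref{eq:squeeze}, we have $\mu'_j[g](y)\ge\beta^3/L_{I_3}$. Since $\nu_{I_3}=\nu_I$, inequality \eqref{eq:c} gives $\nu_{I_3}[g](y)\ge\beta^2/L_{I_3}$. So $y$ is not critical in $I_3$.
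\end{proof}

\subsection{Eliminating the Probes}

Call a seed \defn{cheap} on the branch if, for every $\ell$, its copy writes at most $Am_\ell$ cells between the drawing of $X_\ell$ and the branch's query. Fix a cheap seed, and let $M^*$ be the memory of its copy just before that query. Let $W_I$ be the set of cells written between $M_I$ and $M^*$. If $I$ has positive height, then its first batch has size at most $H_I/\beta^4$, so $|W_I|\le H_I/\beta^3$.

\paragraph{A potential function.}
For a set $T$ of cells, let $\tau_T(y)\in\{1,\ldots,d,\infty\}$ be the index of the first probe into $T$ that the tree of $y$ makes on $M^*$. Any memory that agrees with $M^*$ outside $T$ gives the same index.

We will assign to each call $I$ a set $P_I$ of at most $L_I$ \defn{published} cells, starting with the empty set for the whole schedule. Define
\[\Delta(I)=\max\big\{\E_{y\sim\nu_I}2^{-\tau_T(y)}\ :\ |T|\le H_I,\ T\cap P_I=\emptyset\big\}.\]

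\begin{lemma}\label{lem:potential}
Let $I$ have positive height. Given $P_I$, the sets $P_{I_1},P_{I_2},P_{I_3}$ can be chosen so that
\[\frac13\sum_{a=1}^3\Delta(I_a)\le\frac56\,\Delta(I)+w^{-5}.\]
\end{lemma}
\begin{proof}
Write $H=H_I$. Patch $M_I$ on $P_I$ with the contents of $M^*$, and let $g_1,\ldots,g_d$ be the resulting probe functions. The patched memory agrees with $M^*$ outside $W_I\setminus P_I$.

Let $P_{I_a}$ consist of $P_I$ and all cells whose contention under $\nu_{I_a}$ exceeds $\beta/L_{I_a}$ for some $g_i$. Its size is at most $L_I+dL_{I_a}/\beta\le L_{I_a}$. With the convention $\min\emptyset=\infty$, define
\begin{align*}
\sigma(y)&=\min\{i:g_i(y)\notin P_I\text{ and }\nu_I[g_i](y)\ge\beta/H\},\\
\sigma_a(y)&=\min\{i:g_i(y)\notin P_I\text{ and }\nu_{I_a}[g_i](y)\ge\beta^2/H\}.
\end{align*}
Let $\rho_a(y)=\sigma_a(y)$ if $\sigma_a(y)=\infty$ or $y$ is critical for $g_{\sigma_a(y)}$ in $I_a$. Otherwise let $\rho_a(y)=\sigma_a(y)+1$. We prove three inequalities.

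First,
\begin{equation}\label{eq:p1}
\E_{\nu_I}2^{-\sigma}\le\Delta(I).
\end{equation}
To see this, let $T$ consist of the cells outside $P_I$ that either lie in $W_I$ or have contention at least $\beta/H$ under $\nu_I$ for some $g_i$. Then $|T|\le H/\beta^3+dH/\beta\le H$. The patched memory agrees with $M^*$ outside $T$, so $\tau_T\le\sigma$.

Second,
\begin{equation}\label{eq:p2}
\Delta(I_a)\le\E_{\nu_{I_a}}2^{-\rho_a}+3d/\beta.
\end{equation}
Let $T$ be disjoint from $P_{I_a}$ with $|T|\le H_{I_a}$, and draw $y\sim\nu_{I_a}$. Since $|W_I\cup T|\le2H/\beta^3$, the probability that some $i$ has $g_i(y)\in W_I\cup T$ and $\nu_{I_a}[g_i](y)<\beta^2/H$ is at most $2d/\beta$. The probability that some $i$ has $g_i(y)\in T$ and $\nu_{I_a}[g_i](y)<1/(\beta H_{I_a})$ is at most $d/\beta$.

Suppose that neither event occurs. Each probe before number $\sigma_a(y)$ then lies in $P_I$ or outside $W_I\cup T$. It therefore avoids $T$ and reads the same contents in both memories. So probe number $\sigma_a(y)$, if it exists, goes to the same cell in both memories. If $y$ is not critical for that probe, then the cell either belongs to $P_{I_a}$ or has contention below $1/(\beta H_{I_a})$, and in both cases it avoids $T$. Hence $\tau_T(y)\ge\rho_a(y)$, which proves \eqref{eq:p2}.

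Third,
\begin{equation}\label{eq:p3}
\E_{\nu_I}\Big[\frac13\sum_a2^{-\rho_a}\Big]\le\frac56\,\E_{\nu_I}2^{-\sigma}+3d/\beta+dw^{-7}.
\end{equation}
By Lemmas~\ref{lem:drop} and~\ref{lem:three}, except with probability $3d/\beta+dw^{-7}$, a key $y\sim\nu_I$ has two properties. It satisfies $\nu_I[g_i](y)\ge\nu_{I_a}[g_i](y)/\beta$ for all $i$ and $a$, and there is no $g_i$ for which it is critical in all three subcalls. The first property gives $\rho_a(y)\ge\sigma_a(y)\ge\sigma(y)$ for all $a$. If $\sigma(y)$ is finite, the second gives an $a$ such that $y$ is not critical for $g_{\sigma(y)}$ in $I_a$, and for this $a$ we have $\rho_a(y)\ge\sigma(y)+1$. Since $(1+1+\frac12)/3=\frac56$, we obtain \eqref{eq:p3}.

Finally, the function $2^{-\rho_a}$ is determined by the seed, $M_I$, the patch, and $\nu_{I_a}$. We can therefore carry it from $\nu_{I_a}$ to $\nu_I$, at a cost of $w^{-9}$. Combining \eqref{eq:p1}--\eqref{eq:p3} proves the lemma.
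\end{proof}

Let $\Delta_\ell$ be the potential of the height-$0$ call containing batch $\ell$. Applying Lemma~\ref{lem:potential} through all $D=5d$ levels gives
\begin{equation}\label{eq:small}
\frac1B\sum_{\ell=1}^B2^d\Delta_\ell\le2^d\big((5/6)^{5d}+6w^{-5}\big)\le0.01.
\end{equation}

\paragraph{Stored keys look like fresh keys.}
Let $\acc(X_\ell)$ be the fraction of entries of $X_\ell$ that the copy accepts on $M^*$. Let $\acc(\nu_\ell)$ be the probability that it accepts $y\sim\nu_\ell$ on $M^*$.

\begin{lemma}\label{lem:leaf}
For every $\ell$, we have $\acc(X_\ell)\le\acc(\nu_\ell)+2^d\Delta_\ell+0.02$.
\end{lemma}
\begin{proof}
Let $I$ be the height-$0$ call of the batch, and let $m=m_\ell$. Let $W$ be the set of cells written between the drawing of $X_\ell$ and its focus, so that $|W|\le Am$. Let $Q$ consist of $P_I$ and the cells written between the focus and the query. Then $|Q|\le m/\beta^2+Am/\beta^2\le m/\beta$.

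Patch $M_I$ on $Q$ with the contents of $M^*$. This gives a memory $M'$ that agrees with $M^*$ outside $W\setminus Q$. Its probe functions $g_1,\ldots,g_d$ belong to the family $\mathcal G_s$ of the focus. Let $T_0$ be the set of cells outside $Q$ that, under $\nu_\ell$, fail to be cold for some $g_i$. Define $f(y)=1$ if the tree of $y$, run on $M'$, accepts or probes $T_0$, and $f(y)=0$ otherwise. The function $f$ is determined by the seed, $M_I$, the patch, and $\nu_\ell$. These functions, one for each seed and each patch of at most $m/\beta$ cells, are the tests of the focus.

Suppose that an entry $x$ of the batch is accepted on $M^*$ but has $f(x)=0$. Then its runs on $M^*$ and $M'$ differ, so some $g_i(x)$ lies in $W\setminus Q$. This cell is not in $T_0$, so it is cold for $g_i$. Since the focus ended without a witness, there are at most $d\epsilon m=0.01m$ such entries. By regularity,
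\[\acc(X_\ell)\le\E_{\nu_\ell}f+\eta+0.01.\]

Now let $T=T_0\cup(W\setminus Q)$. This set is disjoint from $P_I$, and $|T|\le d\beta^2m+Am\le H_I$. Hence $\Pr_{\nu_\ell}[\tau_T\le d]\le2^d\Delta_\ell$. A key with $\tau_T(y)=\infty$ has the same run on both memories and avoids $T_0$, so it has $f(y)=1$ only if it is accepted on $M^*$. Thus $\E_{\nu_\ell}f\le\acc(\nu_\ell)+2^d\Delta_\ell$.
\end{proof}

\paragraph{Completing the proof.}
We can now prove the lower bound in its general form.

\begin{theorem}\label{thm:lower}
Every cell-probe dictionary with $K$ seeds, at most $nw$ cells, error $1/3$, and time $t$ satisfies $\Lambda\le2^{O(t)}$. This holds even if it only has to support sequences of at most $n$ insertions and queries.
\end{theorem}
\begin{proof}
Assume \eqref{eq:assume}. Independently choose the adversary's coins, the seed, a uniformly random branch, and a uniformly random $\ell\in[B]$. The expected cost of the entire sequence is at most $tn$.

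There are at least $n/4$ queries, so the branch's query has expected cost at most $4t$. It makes more than $d$ probes with probability at most $0.01$. Its key is a fresh random entry of a random batch on the branch, and that key is present. Therefore
\[\E\,\acc(X_\ell)\ge2/3-0.01.\]

For each $j$, batch $j$ is drawn $m_0/m_j$ times. Each drawing, together with the loop that follows it, occupies its own interval of the sequence, and the branch lies in a uniformly random one of these intervals. That interval has expected cost at most $tn\,m_j/m_0\le4tBm_j$. Its cost exceeds $Am_j$ with probability at most $1/(100B)$, so the seed is cheap with probability at least $0.99$. By Lemma~\ref{lem:regular}, the branch is regular with probability at least $0.99$. Lemma~\ref{lem:leaf} and \eqref{eq:small} now give
\[\E\,\acc(X_\ell)\le\E\,\acc(\nu_\ell)+0.05.\]

Neither $\nu_\ell$ nor the operations preceding the query depend on the seed. So a key $y\sim\nu_\ell$ that is absent would be accepted with probability at most $1/3$. By Lemmas~\ref{lem:regular} and~\ref{lem:spread}, $y$ is present with probability at most $0.03$. Hence $\E\,\acc(\nu_\ell)\le1/3+0.03$.

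Together these bounds give $2/3-0.01\le1/3+0.08$, a contradiction. So \eqref{eq:assume} is false.
\end{proof}

For $u=n^c$, $w=\Theta(\log n)$, and $K=2^r$, we have $\Lambda=\Theta(2^{r^*-r})$. Theorem~\ref{thm:main}(b) follows.

Theorems~\ref{thm:upper} and~\ref{thm:lower} locate the threshold for constant time, but they leave two questions open. One is the exact running time just below the threshold. The other is whether the threshold can be attained by an explicit dictionary.

\appendix
\section{Appendix: An Explicit Dictionary Using $O((\log\log n)^2)$ Random Bits}\label{app}

The only non-explicit part of the cached trie is Lemma~\ref{lem:family}. We can replace it using the repeated-extraction method of Wigderson and Zuckerman \cite{WZ}.

We use the following result of Guruswami, Umans, and Vadhan \cite{GUV}. There is a constant $C$ such that, whenever $C\log(b/\delta)\le k\le b$, there is a strong $(k,\delta)$-extractor from $b$ bits to $\lfloor k/2\rfloor$ bits, with seed length $O(\log(b/\delta))$, that is computable in time $\poly(b,1/\delta)$. In particular, if its input is uniform on a set of size at least $2^k$, then the statistical distance of its output from uniform is at most $\delta$ on average over the seed.

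\begin{lemma}
Let $v\le2^w$ and $N$ be powers of two. There is a family of functions $[v]\to[N]$ with log-load $O(\log w)$ that has seeds of $O(\log^2w)$ bits and can be evaluated in time $\poly(w)$.
\end{lemma}
\begin{proof}
If $N\ge v$, use the identity. Otherwise put $\delta=1/w$, $k_0=\log N$, and $k_{j+1}=k_j-\lfloor k_j/4\rfloor$. Stop at the first $J$ for which $k_J$ is below a sufficiently large constant times $\log w$, so that $J=O(\log w)$. The hash value is the concatenation, over $j<J$, of the $\lfloor k_j/4\rfloor$ output bits of a $(k_j/2,\delta)$-extractor, with independent seeds. It has at most $\log N$ bits.

Fix $X$ with $|X|\le N$, and partition it by the first $j$ outputs. We claim that a random $x\in X$ lies in a part of size at most $2^{k_j+j}$, except with probability $2j\delta$. This holds for $j=0$. For the inductive step, consider a part that satisfies the bound. If it has fewer than $2^{k_j/2}$ elements, then so do all of its subparts. Otherwise, the extractor guarantees that an expected fraction of at most $2\delta$ of its elements receive outputs that occur more than twice as often as the average. All other subparts have size at most $2^{k_{j+1}+j+1}$, which proves the claim.

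The log-load is therefore at most $k_J+J+2J\delta w=O(\log w)$.
\end{proof}

Take $v=\Theta(\sqrt n)$, and use the same seed for every stage size $N$. After drawing the seed, we tabulate the resulting $O(\log n)$ functions in time $o(n)$. Proposition~\ref{prop:trie} then gives the following.

\begin{theorem}
For keys and words of $\Theta(\log n)$ bits, there is an explicit linear-space dictionary with constant expected amortized time that uses $O((\log\log n)^2)$ random bits in total.
\end{theorem}

\end{document}
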